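\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\muin}{\mu^{\mathrm{in}}}
\newcommand{\ellin}{\ell^{\mathrm{in}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Quasistatic limit with small or no viscosity]{On the quasistatic limit for the debonding of a thin film with small or no viscosity: a kinetic law for trapped waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

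\begin{abstract}
We determine the slow-loading limit of a one-dimensional model of dynamic debonding when friction is small or absent, a regime in which the quasistatic Griffith criterion is known to fail. For piecewise Lipschitz toughness we show that every limit obeys a kinetic equation for the distribution of the waves trapped in the film. Under a strict stability condition on the toughness this equation has a unique solution, and the whole family of dynamic evolutions converges to it. For stable toughness, Griffith's criterion turns out to be the limit for all data if and only if the friction coefficient is much larger than the loading rate, while for data at equilibrium no friction is needed. Stability cannot be dropped: for a glue with two weak spots the undamped evolutions have no limit, although the film starts from equilibrium and the load is linear.
\end{abstract}

\maketitle
\tableofcontents

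\section*{Introduction}

A quasistatic model of fracture is meant to describe what remains of the dynamics when the load is applied very slowly. Whether it really does so is the quasistatic limit problem. Most affirmative answers rely on a damping term which removes vibrations much faster than the load varies: see \cite{Ago,SS} in finite dimension and \cite{DMS,RSS} in infinite dimension. An exception is \cite{GR}, on finite-dimensional systems with convex energy. Much less is known when vibrations survive. One then has to ask not only whether Griffith's criterion is the limit, but also which law takes its place when it is not.

We answer this question for the peeling test, a classical one-dimensional model of dynamic fracture \cite{BK,Fre} whose well-posedness was established in \cite{DMLN,RN}. Without friction, two examples with piecewise constant toughness were solved in closed form. In \cite{DMC} the limit is quasistatic and has an energy-conserving jump. In \cite{LBDM} a single weak spot leaves kinetic energy in the film, and the limit departs from the quasistatic solution until the front has covered a certain distance. For general data, Lazzaroni and Nardini \cite{LN} proved that undamped limits satisfy the stability half of Griffith's criterion but may violate the activation half, even for constant toughness; see also \cite{LN2}. Riva \cite{Riv} then showed that a fixed positive friction restores the whole criterion, provided the toughness is stable. To our knowledge no evolution law has been identified for the undamped limit, and it was not known whether this limit exists, nor how much friction Griffith's criterion requires.

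In the model, a flexible and inextensible film is glued to a rigid substrate along $\{x\ge\ell\}$ and its end $x=0$ is lifted to the height $w$. Suppose that the load varies at a small rate $\eps$, and measure time on the scale of the load. Then the vertical displacement solves
\begin{equation}\label{problem}
\begin{cases}
\eps^2u^\eps_{tt}-u^\eps_{xx}+\nu_\eps\eps u^\eps_t=0,& t>0,\ 0<x<\ell^\eps(t),\\
u^\eps(t,0)=w^\eps(t),\quad u^\eps(t,\ell^\eps(t))=0,&t>0,\\
u^\eps(0,x)=u_0^\eps(x),\quad u^\eps_t(0,x)=u_1^\eps(x),&0<x<\ell_0,
\end{cases}
\end{equation}
and the debonding front $\ell^\eps$ follows the dynamic Griffith criterion for a toughness $\kappa(x)$. The friction coefficient $\nu_\eps\ge0$ is zero in \cite{LN} and a positive constant in \cite{Riv}. We let it depend on $\eps$ and set $\gamma:=\lim\nu_\eps/\eps\in[0,+\infty]$.

The unknown which closes the limit problem is the distribution $\mu_t$ of the values $\xi$ taken in the debonded film by the two waves $\pm\eps u^\eps_t-u^\eps_x$. It is a measure on $\R$ with mass $\ell(t)$ and barycentre $w(t)/\ell(t)$, and the film does not vibrate exactly when it is a Dirac mass. Put $c:=\sqrt{2\kappa}$. For $\gamma<+\infty$, and away from jumps of the front, the limit law is
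\begin{equation}\label{law}
\begin{gathered}
\partial_t\mu+\partial_\xi\Big(\Big[\frac{\dot w}{\ell}-\frac\gamma2\Big(\xi-\frac w\ell\Big)\Big]\mu\Big)=\sum_\pm\dot\lambda_\pm\big(\delta_{\pm c(\ell)}\pm c(\ell)\,\delta'_{\pm c(\ell)}\big),\\
\supp\mu\subset[-c(\ell),c(\ell)],\qquad \dot\ell=\dot\lambda_++\dot\lambda_-,\qquad\dot\lambda_\pm\ge0 .
\end{gathered}
\end{equation}
The load shifts all waves by the same amount and friction pulls them towards their mean. The waves which reach the threshold $\pm c(\ell)$ push the front, and they are stretched as they are reflected. Thus the front responds to the strongest waves, whereas Griffith's quasistatic criterion sees only their mean. For $\gamma=0$ the law \eqref{law} is rate-independent, with $\mu$ as an internal variable.

Call the toughness \emph{stable} if it is continuous and $x^2\kappa(x)$ is strictly increasing. Our results are the following.
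\begin{itemize}
\item If $\gamma<+\infty$, every limit point solves \eqref{law}, completed by a rule for jumps. Neither continuity nor stability of $\kappa$ is required (Theorem~\ref{kinlimit}).
\item If $\kappa$ is continuous, piecewise $C^1$, and $x^2\kappa(x)$ has positive right derivative, the solution is unique and the whole family converges, for arbitrary finite-energy data and loads which need not be monotone (Theorems~\ref{uniq} and~\ref{main}). For constant toughness, no friction and increasing load, the limit is explicit (Remark~\ref{explicit}).
\item For stable toughness, Griffith's criterion is the limit for all data if and only if $\nu_\eps/\eps\to+\infty$. If the film starts from a stable equilibrium, it is the limit for every friction, including none (Theorem~\ref{main} and Corollary~\ref{threshold}).
\item For a toughness with two values and two weak spots, the undamped fronts $\ell^\eps$ do not converge, even for equilibrium data and a linear load (Theorem~\ref{nolimit}).
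\end{itemize}

The proofs start from an exact balance law for the distribution of the waves, in which the free boundary contributes a bounded term with an explicit form. Describing oscillations by Young measures, and handling products of transversal waves by compensated compactness, are classical ideas \cite{Tar,MPT}. Our trace estimate adapts a multiplier argument of \cite{Riv}, and we follow that paper in describing the initial jump by a problem with frozen load. Uniqueness is reduced to a two-dimensional reflection problem and proved by a contraction in the spirit of \cite{HR}.

Section~\ref{sec1} recalls the dynamic problem and derives the balance law. Section~\ref{sec2} defines kinetic evolutions, compares them with Griffith's criterion and proves their uniqueness. Section~\ref{sec3} contains the estimates which are uniform in $\eps$, and Section~\ref{sec4} the passage to the limit. The example of non-convergence occupies Section~\ref{sec5}.

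\section*{Notations}

A dot denotes the derivative of a function of $t$ or of $x$, and a prime that of a function of $\xi$. We write $f(t\pm)$ for one-sided limits, $a^+$ for the positive part and $\ip\mu\eta:=\int_\R\eta\d\mu$. The space of test functions is
\[
\mc T:=\{\eta\in C^1(\R)\mid \eta'\text{ is Lipschitz}\}.
\]
It contains the convex functions $\eta_k(\xi):=\big((|\xi|-k)^+\big)^2$, $k\ge0$. We set $\eta[a,b]:=\frac{\eta(a)-\eta(b)}{a-b}$ and $\eta[a,a]:=\eta'(a)$. For $c>0$ and $|\xi|\ge c$ we define
\[
\Gamma_c\eta(\xi):=\eta(\check\xi)-\check\xi\,\eta[\xi,\check\xi],\qquad\text{where }\check\xi:=c^2/\xi .
\]
This is a continuous function of $\xi$. It equals $\big(\xi\eta(\check\xi)-\check\xi\eta(\xi)\big)/(\xi-\check\xi)$ for $|\xi|>c$, and $\Gamma_c\eta(\pm c)=\eta(\pm c)\mp c\,\eta'(\pm c)$.

Throughout the paper $\ell_0>0$ is fixed, and the toughness $\kappa\colon[\ell_0,+\infty)\to(0,+\infty)$ is \emph{not integrable} and \emph{piecewise Lipschitz}. The latter means that there are points $\ell_0=a_0<a_1<\dots\to+\infty$ such that $\kappa$ is Lipschitz and bounded away from zero on each $[a_i,a_{i+1})$. We put $c:=\sqrt{2\kappa}$ and $\phi_\kappa(x):=x^2\kappa(x)$, and we denote by $c^*$ the upper semicontinuous envelope of $c$. Some statements require one of the following conditions:
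\begin{itemize}
\item[(KS)] $\kappa$ is continuous and $\phi_\kappa$ is strictly increasing;
\item[(KR)] $\kappa$ is of class $C^1$ on each $[a_i,a_{i+1}]$, and in particular continuous;
\item[(KS+)] (KR) holds and $\dot\phi_\kappa(x+)>0$ for every $x\ge\ell_0$.
\end{itemize}
Condition (KS+) implies (KS), and it holds for constant toughness.

\section{Time-rescaled dynamic evolutions}\label{sec1}

Here we recall the well-posedness of the dynamic problem and then rewrite it as a balance law for the waves.

Let $\eps\in(0,1)$ and $\nu_\eps\ge0$. The data always satisfy $w^\eps\in H^1(0,T)$ for every $T>0$, $u_0^\eps\in H^1(0,\ell_0)$, $u_1^\eps\in L^2(0,\ell_0)$, $u_0^\eps(0)=w^\eps(0)$ and $u^\eps_0(\ell_0)=0$. The dynamic Griffith criterion requires that, for a.e.\ $t>0$,
\begin{equation}\label{Griffith}
0\le\eps\dot\ell^\eps<1,\qquad G^\eps\le\kappa(\ell^\eps),\qquad \big(G^\eps-\kappa(\ell^\eps)\big)\dot\ell^\eps=0,
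\end{equation}
where $G^\eps(t)=\frac12\big(1-\eps^2\dot\ell^\eps(t)^2\big)u^\eps_x(t,\ell^\eps(t))^2$ is the dynamic energy release rate. We write $\Omega^\eps_T:=\{0<t<T,\ 0<x<\ell^\eps(t)\}$ and extend $u^\eps$ by zero for $x>\ell^\eps(t)$. We use two known results, in the form given in \cite{Riv,RivCD}.

\begin{thm}[\cite{DMLN,RN}]\label{exist}
Problem \eqref{problem}\&\eqref{Griffith} has a unique solution $(u^\eps,\ell^\eps)$ with $\ell^\eps$ Lipschitz, $\ell^\eps(0)=\ell_0$ and $u^\eps\in H^1(\Omega^\eps_T)$ for every $T>0$. Moreover
\[
u^\eps\in C^0([0,+\infty);H^1(0,+\infty))\cap C^1([0,+\infty);L^2(0,+\infty)).
\]
\end{thm}

\begin{thm}[\cite{RivCD}]\label{contdep}
Let $\eps=1$ and let $\kappa$ be continuous. Suppose that the friction coefficients converge, the initial data converge in $H^1\times L^2$, and the loads converge in $H^1(0,T)$ for every $T>0$. Then for every $T>0$ the fronts converge uniformly on $[0,T]$, and the displacements in $C^0([0,T];H^1)\cap C^1([0,T];L^2)$, to the solution with the limit data.
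\end{thm}

In computations at fixed $\eps$ we write $u,\ell,w,\nu$ for $u^\eps,\ell^\eps,w^\eps,\nu_\eps$, and we set $v:=\eps\dot\ell$. The waves $p:=\eps u_t-u_x$ and $q:=-\eps u_t-u_x$ solve
\begin{equation}\label{transport}
\eps p_t+p_x=-\tfrac\nu2(p-q),\qquad \eps q_t-q_x=\tfrac\nu2(p-q).
\end{equation}
Hence each of them is absolutely continuous along almost all of its characteristic lines. The maps $t\mapsto t\pm\eps\ell(t)$ have positive derivative almost everywhere, so for a.e.\ $t$ the waves have traces $p_L,q_L$ at the loaded end and $p_F,q_F$ at the front. The Dirichlet conditions give $u_t=\dot w$ at $x=0$ and $u_t+\dot\ell u_x=0$ at $x=\ell$, that is,
\begin{equation}\label{bc}
p_L-q_L=2\eps\dot w,\qquad (1+v)q_F=(1-v)p_F .
\end{equation}
Since $G^\eps=\frac12p_Fq_F$, criterion \eqref{Griffith} yields, for a.e.\ $t$,
\begin{equation}\label{reflection}
|q_F|\le c(\ell),\qquad\text{and if }v>0:\quad |p_F|>c(\ell),\quad q_F=\frac{c(\ell)^2}{p_F},\quad v=\frac{p_F-q_F}{p_F+q_F}.
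\end{equation}

Let $g$ be locally Lipschitz with $|g'(\xi)|\le C(1+|\xi|)$, and let $h(t,x)$ be Lipschitz on $\Omega^\eps_T$. Integration of \eqref{transport} along the characteristics shows that the integrals below are absolutely continuous in time, with
\begin{equation}\label{green}
\begin{aligned}
\eps\frac{\d}{\d t}\int_0^\ell h\,g(p)\d x={}&h(t,0)g(p_L)-(1-v)h(t,\ell)g(p_F)\\
&+\int_0^\ell\Big[(\eps h_t+h_x)g(p)-\frac\nu2h\,g'(p)(p-q)\Big]\d x,\\
\eps\frac{\d}{\d t}\int_0^\ell h\,g(q)\d x={}&-h(t,0)g(q_L)+(1+v)h(t,\ell)g(q_F)\\
&+\int_0^\ell\Big[(\eps h_t-h_x)g(q)+\frac\nu2h\,g'(q)(p-q)\Big]\d x .
\end{aligned}
\end{equation}
If $g$ is globally Lipschitz, the same argument applies to $h\in H^1(\Omega^\eps_T)\cap C^0(\overline{\Omega^\eps_T})$.

The \emph{distribution of the waves} is the measure $\mu^\eps_t$ on $\R$ defined by
\[
\ip{\mu^\eps_t}\eta:=\frac12\int_0^{\ell^\eps(t)}\big(\eta(p(t,x))+\eta(q(t,x))\big)\d x .
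\]
Its mass is $\ell^\eps(t)$ and its first moment is $w^\eps(t)$. The sum of kinetic and potential energy is $\mc E^\eps(t):=\frac12\ip{\mu^\eps_t}{\xi^2}$, and
\begin{equation}\label{variance}
\Big\langle\mu^\eps_t,\Big(\xi-\frac{w^\eps}{\ell^\eps}\Big)^2\Big\rangle=\int_0^{\ell^\eps}\Big[(\eps u^\eps_t)^2+\Big(u^\eps_x+\frac{w^\eps}{\ell^\eps}\Big)^2\Big]\d x .
\end{equation}
For a.e.\ $x\in(\ell_0,\sup\ell^\eps)$ the front passes through $x$ at a single time, with positive speed. We denote by $P^\eps(x)$ the value of $p_F$ at that time.

\begin{prop}[\textbf{Balance law}]\label{balance}
For every $\eta\in\mc T$ and $0\le s\le t$,
\begin{equation}\label{bal}
\begin{aligned}
\ip{\mu^\eps_t-\mu^\eps_s}\eta={}&\int_s^t\dot w^\eps\,\eta[p_L,q_L]\d\tau+\int_{\ell^\eps(s)}^{\ell^\eps(t)}\Gamma_{c(x)}\eta\big(P^\eps(x)\big)\d x\\
&-\frac{\nu_\eps}{4\eps}\int_s^t\!\!\int_0^{\ell^\eps}\big(\eta'(p)-\eta'(q)\big)(p-q)\d x\d\tau .
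\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Add the identities \eqref{green} with $h=1$ and $g=\eta$, and divide by $2\eps$. By \eqref{bc} the end $x=0$ contributes $\dot w\,\eta[p_L,q_L]$. The front contributes $\frac1{2\eps}\big((1+v)\eta(q_F)-(1-v)\eta(p_F)\big)$. This vanishes where $v=0$, and by \eqref{reflection} it is elsewhere equal to
\[
\frac{p_F\eta(q_F)-q_F\eta(p_F)}{\eps(p_F+q_F)}=\dot\ell\;\frac{p_F\eta(q_F)-q_F\eta(p_F)}{p_F-q_F}=\dot\ell\;\Gamma_{c(\ell)}\eta(p_F).
\]
The change of variable $x=\ell(\tau)$ gives \eqref{bal}.
\end{proof}

We call the three terms on the right of \eqref{bal} the \emph{loading}, \emph{front} and \emph{friction} terms. The friction term is nonpositive for convex $\eta$. The front term is controlled by the next lemma, whatever the size of the incoming wave.

\begin{lemma}\label{Gamma}
Let $c>0$, $|\xi|\ge c$, $k\ge0$ and $\eta\in\mc T$.
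\begin{itemize}
\item[(a)] $|\Gamma_c\eta(\xi)|\le|\eta(0)|+\frac12c^2\Lip(\eta')$. The operator $\Gamma_c$ maps the functions $1$, $\xi$, $\xi^2$ to the constants $1$, $0$, $-c^2$.
\item[(b)] $\Gamma_c\eta_k(\xi)\le-(c^2-k^2)^+$.
\item[(c)] If $|\xi|>k$, then $\Gamma_c\eta_k(\xi)<0$. If $k\ge c$ and $|\xi|\ge2k$, then $\Gamma_c\eta_k(\xi)\le-c^2/4$.
\end{itemize}
\end{lemma}

\begin{proof}
$\Gamma_c\eta(\xi)$ is the value at $0$ of the affine function which interpolates $\eta$ at $\xi$ and $\check\xi$. The interpolation error at $0$ is at most $\frac12\Lip(\eta')|\xi\check\xi|$, and (a) follows.

For (b) and (c) we may assume $\xi\ge c$. If $k\le c$, the parabola $(\cdot-k)^2$ equals $\eta_k$ at $\xi$ and is not smaller at $\check\xi$. Therefore $\Gamma_c\eta_k(\xi)\le\Gamma_c(\cdot-k)^2=k^2-c^2$. If $k\ge c$, then $\Gamma_c\eta_k(\xi)$ vanishes for $\xi\le k$ and equals $-c^2(\xi-k)^2/(\xi^2-c^2)$ for $\xi>k$.
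\end{proof}

\section{Kinetic evolutions}\label{sec2}

This section studies the limit model on its own. We fix $\gamma\in[0,+\infty)$ and a load $w$ which belongs to $H^1(0,T)$ for every $T>0$.

A \emph{state} is a positive measure on $\R$ with finite second moment and finite mass $\ell\ge\ell_0$. It is \emph{admissible} if it is supported in $[-c^*(\ell),c^*(\ell)]$. States are said to converge if they do so against all continuous functions with at most quadratic growth. Limits of admissible states are admissible, because $c^*$ is upper semicontinuous.

\begin{defi}\label{kindef}
Let $\muin$ be a state with mass $\ellin$ and first moment $w(0)$. A \textbf{kinetic evolution} from $\muin$ is a Borel family of states $(\mu_t)_{t\ge0}$, whose mass $\ell(t)\ge\ellin$ is nondecreasing and right-continuous, such that:
\begin{itemize}
\item[(S)] $\mu_t$ is admissible for every $t\ge0$;
\item[(KE)] there is a Borel family of probability measures $\theta_x$, supported in $\{|\xi|\ge c(x)\}$, such that for every $\eta\in\mc T$ and $t\ge0$
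\[
\ip{\mu_t-\muin}\eta=\int_0^t\Big\langle\mu_\tau,\Big[\frac{\dot w}\ell-\frac\gamma2\Big(\xi-\frac w\ell\Big)\Big]\eta'\Big\rangle\d\tau+\int_{\ellin}^{\ell(t)}\ip{\theta_x}{\Gamma_{c(x)}\eta}\d x .
\]
\end{itemize}
\end{defi}

By (KE), the map $t\mapsto\mu_t$ is right-continuous, has left limits, and is continuous wherever $\ell$ is. We put $\mu_{0-}:=\muin$ and $\ell(0-):=\ellin$. For $\eta=\xi$, (KE) is a linear equation for the first moment, whose solution is $\ip{\mu_t}\xi=w(t)$. The \emph{vibration energy} is
\[
K(t):=\frac12\Big\langle\mu_t,\Big(\xi-\frac{w(t)}{\ell(t)}\Big)^2\Big\rangle=\frac12\ip{\mu_t}{\xi^2}-\frac{w(t)^2}{2\ell(t)} .
\]
The measure $\theta_x$ describes the waves which break the glue at $x$. The next result shows that (KE) reduces to \eqref{law} away from jumps, and that no energy is lost in a jump.

\begin{prop}\label{structure}
Every kinetic evolution has the following properties.
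\begin{itemize}
\item[(i)] For a.e.\ $x$ in the range of $\ell$, the measure $\theta_x$ is concentrated on $\{\pm c(x)\}$.
\item[(ii)] For every $t\ge0$ and $k\ge0$,
\begin{gather}
K(t)-K(t-)=\int_{\ell(t-)}^{\ell(t)}\Big(\frac{w(t)^2}{2x^2}-\kappa(x)\Big)\d x,\label{jumpenergy}\\
\int_{\ell(t-)}^{\ell(t)}(c(x)^2-k^2)^+\d x\le\ip{\mu_{t-}}{\eta_k}.\label{jumpineq}
\end{gather}
If $\mu_{t-}$ is admissible, then $\theta_x$ is concentrated on $\{c(x)\le|\xi|\le c^*(\ell(t-))\}$ for a.e.\ $x\in(\ell(t-),\ell(t))$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $s<t$ and $k$ be rational, with $k>\max_{[\ell(s),\ell(t)]}c^*$. By (S), both $\eta_k$ and $\eta_k'$ vanish on $\supp\mu_\tau$ for $\tau\in[s,t]$. Hence $\int_{\ell(s)}^{\ell(t)}\ip{\theta_x}{\Gamma_{c(x)}\eta_k}\d x=0$. By Lemma~\ref{Gamma}(b),(c), $\theta_x$ is concentrated on $[-k,k]$ for a.e.\ $x\in(\ell(s),\ell(t))$. With countably many exceptions, a point $x$ of the range of $\ell$ is a continuity point of $c$ and is attained at a single time $\tau>0$, where $\ell$ is continuous. Now let $s\uparrow\tau$, $t\downarrow\tau$ and $k\downarrow c(x)$.

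(ii) We have $\ip{\mu_t-\mu_{t-}}\eta=\int_{\ell(t-)}^{\ell(t)}\ip{\theta_x}{\Gamma_{c(x)}\eta}\d x$. The choices $\eta=\xi^2/2$ and $\eta=\eta_k$ give \eqref{jumpenergy} and \eqref{jumpineq}. If $\mu_{t-}$ is admissible and $k=c^*(\ell(t-))$, the left-hand side is nonnegative for $\eta=\eta_k$. The last claim then follows from Lemma~\ref{Gamma}(b),(c).
\end{proof}

Under (KR), we call an admissible state $\bar\mu$ with mass $\bar\ell$ \emph{strictly stable} if
\begin{equation}\label{strict}
c(\bar\ell)+\bar m\,\dot c(\bar\ell+)>0,\qquad\text{where }\bar m:=\bar\mu(\{\pm c(\bar\ell)\}).
\end{equation}
Since $\bar m\le\bar\ell$ and $\dot\phi_\kappa=xc\,(c+x\dot c)$, condition (KS+) makes every admissible state strictly stable. Stability is incompatible with \eqref{jumpineq} at a jump:

\begin{lemma}\label{nojump}
Let $\bar\mu$ be an admissible state with mass $\bar\ell$, and let $X\ge\bar\ell$ satisfy
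\[
\int_{\bar\ell}^X(c(x)^2-k^2)^+\d x\le\ip{\bar\mu}{\eta_k}\qquad\text{for every }k\ge0 .
\]
Assume either (KS), or that (KR) holds and $\bar\mu$ is strictly stable. Then $X=\bar\ell$.
\end{lemma}

\begin{proof}
Suppose that $X>\bar\ell$, and write $\bar c:=c(\bar\ell)$. Under (KS) we have $c(x)>\bar c\bar\ell/x$ for $x>\bar\ell$. The choice $k=\bar c\bar\ell/X$ gives the contradiction
\[
\int_{\bar\ell}^X(c^2-k^2)^+\d x>\int_{\bar\ell}^X\Big(\frac{\bar c^2\bar\ell^2}{x^2}-k^2\Big)\d x=\bar\ell\,(\bar c-k)^2\ge\ip{\bar\mu}{\eta_k}.
\]
Under \eqref{strict}, choose $\Lambda>0$ with $\Lambda>-\dot c(\bar\ell+)$ and $\bar m\Lambda<\bar c$. Let $k=\bar c-\delta$ with $\delta>0$ small. Then $c(\bar\ell+y)\ge\bar c-\Lambda y$ for $0\le y\le\delta/\Lambda$, so the integral is at least $2k\int_0^{\delta/\Lambda}(\delta-\Lambda y)\d y=k\delta^2/\Lambda$. On the other hand $\ip{\bar\mu}{\eta_k}\le(\bar m+o(1))\delta^2$. As $\delta\to0$ we get $\bar c\le\bar m\Lambda$, again a contradiction.
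\end{proof}

We now compare kinetic evolutions with quasistatic ones. For continuous $\kappa$, a continuous nondecreasing function $\ell$ obeys the \emph{quasistatic Griffith criterion} on an interval if there
\begin{equation}\label{qs}
\frac{w^2}{2\ell^2}\le\kappa(\ell)\qquad\text{and}\qquad\Big(\kappa(\ell)-\frac{w^2}{2\ell^2}\Big)\d\ell=0 .
\end{equation}
Under (KS) this says that $\phi_\kappa(\ell)$ stays above $w^2/2$ and grows only when the two are equal. So \eqref{qs} holds on $[0,+\infty)$ exactly when (compare \cite{Riv})
\begin{equation}\label{qsformula}
\phi_\kappa(\ell(t))=\max\Big\{\phi_\kappa(\ell(0)),\ \frac12\max_{[0,t]}w^2\Big\}\qquad\text{for every }t\ge0 .
\end{equation}

\begin{prop}\label{dichotomy}
Let $\kappa$ be continuous, and let $(\mu_t)$ be a kinetic evolution with $\ell$ continuous on $[s,T]$. Then $e^{\gamma t}\ell(t)K(t)$ is nonincreasing on $[s,T]$. Moreover $\ell$ obeys \eqref{qs} on $[s,T]$ if and only if $K(s)=0$ or $\ell(T)=\ell(s)$.
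\end{prop}

\begin{proof}
Condition (S) gives the first relation below, and (KE) with $\eta=\xi^2/2$ gives the second:
\[
0\le\frac K\ell\le\kappa(\ell)-\frac{w^2}{2\ell^2},\qquad \d K=-\gamma K\d t-\Big(\kappa(\ell)-\frac{w^2}{2\ell^2}\Big)\d\ell .
\]
Together they imply the monotonicity. If $K(s)=0$, then $K\equiv0$ on $[s,T]$ and \eqref{qs} follows. It also holds if $\ell$ is constant. Conversely, \eqref{qs} gives $K(t)=K(s)e^{-\gamma(t-s)}$. If $K(s)>0$, the inequality in \eqref{qs} is therefore strict throughout $[s,T]$, and $\ell$ is constant.
\end{proof}

The main result of this section is uniqueness. Existence will follow from Theorem~\ref{kinlimit}.

\begin{thm}\label{uniq}
Assume (KR). Let $\muin$ be admissible, and let $(\mu_t)$ be a kinetic evolution from $\muin$ such that $\mu_{t-}$ is strictly stable for every $t\in[0,T)$. Then $(\mu_t)$ has no jumps in $[0,T)$, and every kinetic evolution from $\muin$ coincides with it on $[0,T)$. In particular, under (KS+) there is at most one kinetic evolution from each admissible state.
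\end{thm}

\begin{proof}
Jumps are excluded by \eqref{jumpineq} and Lemma~\ref{nojump}.

\emph{Step 1: localisation.} Let $\mu^1=\mu$, let $\mu^2$ be another kinetic evolution from $\muin$, and suppose that $t_0:=\inf\{t\mid\mu^1_t\ne\mu^2_t\}<T$. We shift time so that $t_0=0$. The two evolutions have the same left limit $\bar\mu$ at $0$. It is strictly stable, so neither of them jumps at $0$. Let $\bar\ell$ be its mass, and put
\[
\bar c:=c(\bar\ell),\qquad\bar d:=\dot c(\bar\ell+),\qquad\bar m_\pm:=\bar\mu(\{\pm\bar c\}).
\]
As $t\downarrow0$ we have $\mu^i_{t-}\to\bar\mu$ and $\dot c(\ell^i(t-)+)\to\bar d$. The upper limit of the mass which $\mu^i_{t-}$ gives to $\{\pm c(\ell^i(t-))\}$ is at most $\bar m_++\bar m_-$. Hence $\mu^i_{t-}$ is strictly stable for small $t$, and both evolutions are continuous on some interval $[0,\tau]$. We prove that they coincide there if $\tau$ is small, which contradicts the definition of $t_0$.

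\emph{Step 2: integration along the drift.} We omit the index $i$ in this step and the next. Set $\lambda_\pm(t):=\int_{\bar\ell}^{\ell(t)}\theta_x(\{\pm c(x)\})\d x$. These functions are continuous and nondecreasing, and $\ell=\bar\ell+\lambda_++\lambda_-$ by Proposition~\ref{structure}(i). Define
\[
E(t):=e^{\gamma t/2},\qquad z(t):=\int_0^tE\,\frac{\dot w+\gamma w/2}{\ell}\d s,\qquad y_\pm:=\pm E\,c(\ell)-z .
\]
The quantity $E\xi-z$ is constant along the drift in (KE). For $g\in C^2\cap\mc T$ we use (KE) with the test function $g(E\xi-z)$; this is justified by freezing it on the intervals of a partition and refining the partition. The result is
\begin{equation}\label{labels}
\ip{\mu_t}{g(E(t)\xi-z(t))}=\ip{\bar\mu}g+\sum_\pm\int_0^t\big(g(y_\pm)-(y_\pm+z)g'(y_\pm)\big)\d\lambda_\pm .
\end{equation}
In particular $\lambda_+$ and $\lambda_-$ determine the evolution.

\emph{Step 3: a reflection problem for $\lambda_\pm$.} Let $U_\pm(a):=\ip{\bar\mu}{(\pm\xi-a)^+}$ and
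\[
\Phi_\pm(t):=E\,c(\ell)\,\lambda_\pm\mp\int_0^t\lambda_\pm\d z-U_\pm\big(E\,c(\ell)\mp z\big).
\]
We claim that for small $\tau$
\begin{equation}\label{skorokhod}
\Phi_\pm\ge0\ \text{ on }[0,\tau],\qquad\Phi_\pm=0\ \text{ on }\supp\d\lambda_\pm .
\end{equation}
By symmetry we treat the upper sign. Take $\tau$ so small that $|z|<\bar c/4$, $y_+>\bar c/2$ and $y_-<0$. For $a>\bar c/2$, approximate $(\cdot-a)^+$ by smooth convex functions vanishing on $(-\infty,a]$. Then \eqref{labels} gives
\begin{equation}\label{V}
V(t,a):=\ip{\mu_t}{(E(t)\xi-z(t)-a)^+}=U_+(a)-\int_0^t(a+z)\chi_{\{y_+>a\}}\d\lambda_+ .
\end{equation}
By (S) we have $V(t,y_+(t))=0$. An integration by parts thus shows that
\begin{equation}\label{Phi}
\Phi_+(t)=\int_0^t\big(y_+(t)+z(s)\big)\chi_{\{y_+(s)\le y_+(t)\}}\d\lambda_+(s)\ge0 .
\end{equation}

Fix a rational $s\in[0,\tau]$ and take $a=y_+(s)$. Since $V(s,a)=0$, $V\ge0$ and $a+z>0$, formula \eqref{V} shows that the set $\{t>s\mid y_+(t)>y_+(s)\}$ is $\d\lambda_+$-negligible. Hence $y_+(t)=\min_{[0,t]}y_+$ for $\d\lambda_+$-a.e.\ $t$. Each level set of $y_+$ is $\d\lambda_+$-negligible as well, because $V(\tau,\cdot)$ and $U_+$ are continuous. So the integral in \eqref{Phi} vanishes for $\d\lambda_+$-a.e.\ $t$, and by continuity on the whole support. This proves \eqref{skorokhod}.

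\emph{Step 4: contraction.} Put $D_\pm:=\lambda^1_\pm-\lambda^2_\pm$, $N_\pm:=\max_{[0,\tau]}|D_\pm|$ and $N:=N_++N_-$. Below, $o(1)$ denotes quantities which vanish as $\tau\to0$, uniformly on $[0,\tau]$. We have
\begin{gather*}
\lambda^i_\pm+\int_0^\tau|\dot z^i|\d s=o(1),\qquad\int_0^\tau|\dot z^1-\dot z^2|\d s=o(1)N,\\
c(\ell^1)-c(\ell^2)=\bar d\,(D_++D_-)+o(1)N .
\end{gather*}
Moreover $-U_\pm'(a)=\bar\mu(\{\pm\xi>a\})$ for a.e.\ $a$, and $U_\pm$ is evaluated at points $\bar c+o(1)$. It follows that
\begin{equation}\label{difference}
\Phi^1_\pm-\Phi^2_\pm=\bar c\,D_\pm+m_\pm\,\bar d\,(D_++D_-)+o(1)N,
\end{equation}
where $0\le m_\pm(t)\le\min\{\bar\ell,\ \bar m_\pm+o(1)\}$.

Suppose that $N_+>0$, and let $t$ be the first time at which $|D_+|=N_+$. After exchanging the two solutions if necessary, $D_+(t)=N_+$. Then $t\in\supp\d\lambda^1_+$, since otherwise $D_+$ would be nonincreasing near $t$. By \eqref{skorokhod} we have $\Phi^1_+(t)=0\le\Phi^2_+(t)$, and \eqref{difference} gives
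\[
\bar c\,N_++m_+(t)\,\bar d\,\big(N_++D_-(t)\big)\le o(1)N .
\]
We deduce that
\[
N_+\le\frac{\bar m_+|\bar d|}{\bar c}\,N+o(1)N\quad\text{if }\bar d\le0,\qquad
N_+\le\frac{\bar\ell\bar d}{\bar c+\bar\ell\bar d}\,N_-+o(1)N\quad\text{if }\bar d>0 .
\]
These bounds are trivial if $N_+=0$, and they also hold with the subscripts $+$ and $-$ exchanged. Adding, and using \eqref{strict} when $\bar d\le0$, we find $N\le(\varrho+o(1))N$ with $\varrho<1$. Thus $N=0$ for small $\tau$, and Step~2 concludes the proof.
\end{proof}

\begin{rmk}[\textbf{An explicit solution}]\label{explicit}
Let $c$ be constant, $\gamma=0$, $w$ nondecreasing and $\muin$ admissible. Put $L(z):=\ip{\muin}{e^{(\xi+z-c)^+/c}}$ and define $z(t)$ by $\int_0^{z(t)}L=w(t)-w(0)$. Differentiation shows that
\[
\ell(t)=L(z(t)),\qquad\ip{\mu_t}\eta=\Big\langle\muin,\ e^{(\xi+z(t)-c)^+/c}\,\eta\big(\min\{\xi+z(t),c\}\big)\Big\rangle
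\]
is a kinetic evolution, with $\theta_x=\delta_c$. By Theorem~\ref{uniq} it is the only one. For $z\ge2c$ we get $\mu_t=\ell\delta_c$ and $\ell=w/c$. Hence the moving front absorbs all vibrations, and joins Griffith's solution exactly, by the time the debonded length has been multiplied by $e^2$. This extends to all data the recovery observed in \cite{LBDM} after one defect.
\end{rmk}

\section{Energy estimates}\label{sec3}

We turn to bounds which are uniform as $\eps\to0^+$. From now on we assume:
\begin{itemize}
\item[(H1)] $\nu_\eps\to\nu_0\in[0,+\infty)$ and $\nu_\eps/\eps\to\gamma\in[0,+\infty]$; $w^\eps\to w$ strongly in $H^1(0,T)$ for every $T>0$; the states $\mu^\eps_0$ converge to a state $\muin$.
\end{itemize}
This allows oscillating initial data. Its last requirement follows from the stronger hypothesis
\begin{itemize}
\item[(H2)] the friction and the load are as in (H1), $u_0^\eps\to u_0$ in $H^1(0,\ell_0)$, and $\eps u_1^\eps\to\bar u_1$ in $L^2(0,\ell_0)$.
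\end{itemize}
Constants may depend on $T$ and on the test functions, but not on $\eps$. The energy dissipated by friction is $\mc A^\eps(t):=\frac{\nu_\eps}{4\eps}\int_0^t\!\int_0^{\ell^\eps}(p-q)^2\d x\d\tau$.

\begin{prop}\label{bounds}
For every $T>0$ and all small $\eps$,
\begin{gather*}
\sup_{[0,T]}\mc E^\eps+\mc A^\eps(T)+\ell^\eps(T)+\|p_L\|_{L^2(0,T)}+\|q_L\|_{L^2(0,T)}\le C,\\
\nu_\eps\|p-q\|_{L^2(\Omega^\eps_T)}\le C\sqrt\eps .
\end{gather*}
\end{prop}

\begin{proof}
With $\eta=\xi^2/2$, identity \eqref{bal} becomes the energy balance
\begin{equation}\label{eb}
\mc E^\eps(t)+\mc A^\eps(t)+\int_{\ell_0}^{\ell^\eps(t)}\kappa\d x=\mc E^\eps(0)+\int_0^t\dot w^\eps(q_L+\eps\dot w^\eps)\d\tau .
\end{equation}
The second identity in \eqref{green}, with $g=\xi^2$ and $h=(1-x/\ell_0)^+$, gives
\[
\int_0^tq_L^2\d\tau\le C\eps\,\mc E^\eps(0)+C\int_0^t\mc E^\eps\d\tau .
\]
Young's inequality and Gr\"onwall's lemma now bound the left-hand side of \eqref{eb}, and hence also $q_L$ and $p_L$. The front is bounded because $\kappa$ is not integrable. Finally $\nu_\eps^2\|p-q\|_{L^2(\Omega^\eps_T)}^2=4\nu_\eps\eps\,\mc A^\eps(T)$.
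\end{proof}

The waves cross the film in a time of order $\eps$. The next lemma expresses two consequences. On average each end of the film sees the whole distribution $\mu^\eps_t$, and a wave sees only the mean of the waves which travel in the opposite direction.

\begin{lemma}\label{average}
Let $g$ be locally Lipschitz with $|g'(\xi)|\le C(1+|\xi|)$. Uniformly in $0\le s\le t\le T$,
\begin{align}
&\int_s^t\big(\ip{\mu^\eps_\tau}g-\ell^\eps g(q_L)\big)\d\tau=O(\sqrt\eps),\label{av1}\\
&\int_s^t\big(g(q_L)-(1+v)g(q_F)\big)\d\tau=O(\sqrt\eps).\label{av2}
\end{align}
If $g$ is globally Lipschitz, then also
\begin{equation}\label{av3}
\int_s^t\!\!\int_0^{\ell^\eps}\big(g(p)-g(q)\big)(p-q)\d x\d\tau=2\int_s^t\Big\langle\mu^\eps_\tau,\Big(\xi-\frac{w^\eps}{\ell^\eps}\Big)g\Big\rangle\d\tau+O(\sqrt\eps).
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{green} over $(s,t)$ for a multiplier $h$ which is bounded uniformly in $\eps$. By Proposition~\ref{bounds}, the left-hand sides are $O(\eps)$ and the terms containing $\nu$ are $O(\sqrt\eps)$. The choice $h=1$ gives \eqref{av2}.

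Next take $h=\ell(t)-x$, so that $\eps h_t\pm h_x=v\mp1$. Since $\int_0^Tv\d t=O(\eps)$, we get
\[
\int_s^t\Big(\int_0^\ell g(p)\d x-\ell g(p_L)\Big)\d\tau=O(\sqrt\eps),\qquad\int_s^t\Big(\int_0^\ell g(q)\d x-\ell g(q_L)\Big)\d\tau=O(\sqrt\eps).
\]
By \eqref{bc} we have $\|g(p_L)-g(q_L)\|_{L^1(0,T)}=O(\eps)$, and \eqref{av1} follows.

Finally take $h=u-r$, where $r:=w\,(1-x/\ell)$. This function is uniformly bounded and vanishes at both ends, and
\[
\eps h_t+h_x=-\Big(q-\frac w\ell\Big)-\eps r_t,\qquad\eps h_t-h_x=\Big(p-\frac w\ell\Big)-\eps r_t .
\]
Here $|r_t|\le C(|\dot w|+\dot\ell)$, and this bound is controlled in $L^1(0,T)$. Hence the space-time integrals of $g(p)(q-w/\ell)$ and of $g(q)(p-w/\ell)$ are $O(\sqrt\eps)$. Writing $p-q=(p-w/\ell)-(q-w/\ell)$ we obtain \eqref{av3}.
\end{proof}

\section{Quasistatic limit}\label{sec4}

We now let $\eps\to0^+$ under (H1). We first identify the limit points for general toughness. We then determine the initial jump for stable toughness, and collect the conclusions in Theorem~\ref{main}. Subsequences are not relabelled.

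\subsection{Extraction of convergent subsequences}

\begin{prop}\label{compact}
Every sequence $\eps\to0^+$ has a subsequence along which $\mu^\eps_t$ converges to a state $\hat\mu_t$ for every $t\ge0$. The mass $\hat\ell(t)$ of $\hat\mu_t$ is nondecreasing, and the one-sided limits $\hat\mu_{t\pm}$ exist. Moreover, for every $T>0$,
\begin{equation}\label{tight}
\lim_{k\to+\infty}\ \limsup_{\eps\to0^+}\ \big|\{x\in(\ell_0,\ell^\eps(T))\mid|P^\eps(x)|\ge2k\}\big|=0 .
\end{equation}
\end{prop}

\begin{proof}
Fix $T$, and an interval $[\ell_0,L]$ containing all the values $\ell^\eps(T)$. Let $k\ge\sup_{[\ell_0,L]}c$. Then $\eta_k(q_F)=0$ by \eqref{reflection}, so $\int_0^T\eta_k(q_L)\d t\to0$ by \eqref{av2}. Since
\[
\big|\eta_k[p_L,q_L]\big|\le2\,\eta_k(q_L)^{1/2}+2\eps|\dot w^\eps|,
\]
the loading term in \eqref{bal} with $\eta=\eta_k$ tends to zero uniformly. By Lemma~\ref{Gamma}(b),(c), for $t\le T$,
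\[
\ip{\mu^\eps_t}{\eta_k}+\frac14\Big(\inf_{[\ell_0,L]}c\Big)^2\big|\{x<\ell^\eps(t)\mid|P^\eps(x)|\ge2k\}\big|\le\ip{\muin}{\eta_k}+o(1).
\]
The term $\ip{\muin}{\eta_k}$ vanishes as $k\to+\infty$. This proves \eqref{tight}, and it shows that the second moments are asymptotically uniformly integrable, uniformly in $t\le T$.

For $\eta\in\mc T$, the variation of $t\mapsto\ip{\mu^\eps_t}\eta$ on $[0,T]$ is bounded uniformly in $\eps$, by \eqref{bal}, Lemma~\ref{Gamma}(a) and Proposition~\ref{bounds}. Apply Helly's theorem to a countable subset of $C^2_c(\R)$ which is dense in $C_0(\R)$, and take a diagonal sequence in $T$. Uniform integrability upgrades the resulting vague convergence, and the vague one-sided limits, to convergence of states.
\end{proof}

\subsection{Characterisation of the limit}

We work along a subsequence given by Proposition~\ref{compact}.

\begin{prop}\label{limitprop}
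Let $\gamma\in[0,+\infty]$.
\begin{itemize}
\item[(i)] The states $\hat\mu_{t+}$, $t\ge0$, and $\hat\mu_{t-}$, $t>0$, are admissible.
\item[(ii)] For $\eta\in\mc T$, the loading term in \eqref{bal} converges to $\int_s^t(\dot w/\hat\ell)\ip{\hat\mu_\tau}{\eta'}\d\tau$.
\item[(iii)] For $k\ge0$ and $0\le s\le t$,
\begin{equation}\label{entropy}
\ip{\hat\mu_t}{\eta_k}+\int_{\hat\ell(s)}^{\hat\ell(t)}(c^2-k^2)^+\d x\le\ip{\hat\mu_s}{\eta_k}+\int_s^t\frac{\dot w}{\hat\ell}\ip{\hat\mu_\tau}{\eta_k'}\d\tau .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $s<t$ and $k>\max_{[\hat\ell(s),\hat\ell(t)]}c^*$. For small $\eps$ we have $c(\ell^\eps)\le k$ on $[s,t]$, so $\eta_k(q_F)=0$ there. Then \eqref{av2} and \eqref{av1} give $\int_s^t\ip{\hat\mu_\tau}{\eta_k}\d\tau=0$. Letting $s,t,k$ range over the rationals, we see that $\hat\mu_\tau$ is admissible for a.e.\ $\tau$. The one-sided limits are therefore admissible too.

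(ii) By \eqref{bc}, $\eta[p_L,q_L]-\eta'(q_L)\to0$ in $L^2(0,T)$. The functions $\ell^\eps\eta'(q_L)$ are bounded in $L^2(0,T)$, and by \eqref{av1} with $g=\eta'$ they converge weakly to $\ip{\hat\mu_\tau}{\eta'}$. It remains to note that $\dot w^\eps/\ell^\eps\to\dot w/\hat\ell$ strongly in $L^2(0,T)$.

(iii) In \eqref{bal} with $\eta=\eta_k$, drop the friction term and use Lemma~\ref{Gamma}(b) and (ii).
\end{proof}

\begin{thm}[\textbf{The limit law}]\label{kinlimit}
Assume (H1) with $\gamma<+\infty$, and let $\kappa$ be any piecewise Lipschitz, non-integrable toughness. Then every sequence $\eps\to0^+$ has a subsequence for which there is a kinetic evolution $(\mu_t)$ from $\muin$ such that
\[
\ell^\eps(t)\to\ell(t)\qquad\text{and}\qquad\mu^\eps_t\to\mu_t
\]
at every continuity point $t>0$ of $\ell$.
\end{thm}

\begin{proof}
We pass to the limit in \eqref{bal} with $s=0$. The loading term is covered by Proposition~\ref{limitprop}(ii). By \eqref{av3} with $g=\eta'$ and dominated convergence, the friction term tends to
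\[
-\frac\gamma2\int_0^t\Big\langle\hat\mu_\tau,\Big(\xi-\frac w{\hat\ell}\Big)\eta'\Big\rangle\d\tau .
\]
For each $X<\sup\hat\ell$, the functions $P^\eps$ are eventually defined on $(\ell_0,X)$, and they are tight there by \eqref{tight}. Along a further subsequence they generate a Young measure $(\theta_x)$ on $(\ell_0,\sup\hat\ell)$, consisting of probability measures supported in $\{|\xi|\ge c(x)\}$; see \cite{Ball}. The integrand $\Gamma_{c(x)}\eta(\xi)$ is measurable in $x$, continuous in $\xi$, and bounded for bounded $x$. Hence the front term tends to $\int_{\ell_0}^{\hat\ell(t)}\ip{\theta_x}{\Gamma_{c(x)}\eta}\d x$.

Thus $(\hat\mu_t,\hat\ell(t))$ satisfies the identity in (KE) for every $t$. So does $(\mu_t,\ell(t)):=(\hat\mu_{t+},\hat\ell(t+))$, and the two pairs agree at the continuity points $t>0$ of $\ell$. Condition (S) is Proposition~\ref{limitprop}(i).
\end{proof}

Every state with mass $\ell_0$ and first moment $w(0)$ is the distribution of $-\dot u_0$ for some initial displacement $u_0$. The theorem therefore also proves that kinetic evolutions exist. For stable toughness we can say more, in all the regimes of friction.

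\begin{prop}\label{stablecase}
Assume (KS) and let $\gamma\in[0,+\infty]$. Then $\hat\ell$ is continuous on $(0,+\infty)$, and also at $0$ if $\muin$ is admissible. If $\gamma=+\infty$, then $\hat\mu_t$ is a Dirac mass for every $t>0$, and $t\mapsto\hat\ell(t+)$ obeys \eqref{qs} on $[0,+\infty)$.
\end{prop}

\begin{proof}
For $t>0$, inequality \eqref{entropy} gives $\int_{\hat\ell(t-)}^{\hat\ell(t+)}(c^2-k^2)^+\d x\le\ip{\hat\mu_{t-}}{\eta_k}$, and Lemma~\ref{nojump} excludes a jump. At $t=0$ the same argument applies with $\muin$ in place of $\hat\mu_{t-}$.

Let $\gamma=+\infty$. By \eqref{av3} with $g=\xi$,
\[
2\int_0^T\Big\langle\mu^\eps_t,\Big(\xi-\frac{w^\eps}{\ell^\eps}\Big)^2\Big\rangle\d t=\frac{4\eps}{\nu_\eps}\mc A^\eps(T)+O(\sqrt\eps)\to0 .
\]
So $\hat\mu_t=\hat\ell\,\delta_{w/\hat\ell}$ for a.e.\ $t$, and the same holds for $\hat\mu_{t-}$ at every $t>0$. By \eqref{entropy} with $k=0$, the second moment of $\hat\mu_t$ does not exceed that of $\hat\mu_{t-}$. The two have the same mass and barycentre, so $\hat\mu_t=\hat\mu_{t-}$.

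Admissibility now gives $|w|/\hat\ell\le c(\hat\ell)$. If this inequality is strict at some $t>0$, choose $k$ strictly between the two sides. Near $t$, all the terms of \eqref{entropy} containing $\hat\mu$ vanish, while $c(\hat\ell)>k$. Hence $\hat\ell$ is constant near $t$, which proves \eqref{qs}.
\end{proof}

\subsection{The initial jump}

Assume (KS) and (H2). Let $(\tilde u,\tilde\ell)$ solve \eqref{problem}\&\eqref{Griffith} with $\eps=1$, friction $\nu_0$, constant load $w(0)$ and initial data $(u_0,\bar u_1)$. Let $\tilde\mu_s$ be the distribution of its waves. Note that $\nu_0=0$ whenever $\gamma<+\infty$.

\begin{lemma}\label{frozen}
As $s\to+\infty$, $\tilde\mu_s$ converges to an admissible state $\mu^\infty$, whose mass is $\ell^\infty:=\lim_{s\to+\infty}\tilde\ell(s)$.
\end{lemma}

\begin{proof}
The load is constant, so \eqref{eb} bounds $\tilde\ell$ and the energy dissipated by friction on the whole half-line. By \eqref{bal}, the function $s\mapsto\ip{\tilde\mu_s}\eta$ has finite variation, and hence a limit, for each $\eta\in\mc T$. The rescaled pairs $(\tilde u(t/\eps,x),\tilde\ell(t/\eps))$ form a family of dynamic evolutions satisfying (H1). For this family, the state $\hat\mu_t=\lim\tilde\mu_{t/\eps}$ of Proposition~\ref{compact} does not depend on $t>0$. It is admissible by Proposition~\ref{limitprop}(i).
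\end{proof}

\begin{prop}\label{initial}
One has $\hat\ell(0+)=\ell^\infty$. If $\gamma<+\infty$, then also $\hat\mu_{0+}=\mu^\infty$.
\end{prop}

\begin{proof}
Theorem~\ref{contdep} applies to $(u^\eps(\eps s,x),\ell^\eps(\eps s))$. It shows that $\ell^\eps(\eps S)\to\tilde\ell(S)$ and $\mu^\eps_{\eps S}\to\tilde\mu_S$ for every $S>0$. In particular $\hat\ell(0+)\ge\ell^\infty$.

Write \eqref{bal} on $[\eps S,t]$ with $t\le1$. By Proposition~\ref{bounds}, the loading term is at most $C\|\dot w^\eps\|_{L^2(0,t)}$ in absolute value. Take $\eta=\eta_k$, and let first $\eps\to0$, then $t\to0$, then $S\to+\infty$. We obtain
\[
\int_{\ell^\infty}^{\hat\ell(0+)}(c^2-k^2)^+\d x\le\ip{\mu^\infty}{\eta_k}\qquad\text{for every }k\ge0 .
\]
Lemma~\ref{nojump} gives $\hat\ell(0+)=\ell^\infty$. If $\gamma<+\infty$, then for every $\eta\in\mc T$
\[
\big|\ip{\mu^\eps_t-\mu^\eps_{\eps S}}\eta\big|\le C\big(\|\dot w^\eps\|_{L^2(0,t)}+\ell^\eps(t)-\ell^\eps(\eps S)+t\big),
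\]
and the same three limits give $\hat\mu_{0+}=\mu^\infty$.
\end{proof}

We can now describe the limit for stable toughness.

\begin{thm}\label{main}
Assume (KS), together with one of the following:
\begin{itemize}
\item (H2) holds, and $(\mu^\infty,\ell^\infty)$ is given by Lemma~\ref{frozen};
\item (H1) holds, $\muin$ is admissible, and $(\mu^\infty,\ell^\infty):=(\muin,\ell_0)$.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] Suppose that $\gamma=+\infty$, or that $\mu^\infty$ is a Dirac mass. Let $\ell$ be the Griffith evolution \eqref{qsformula} with $\ell(0)=\ell^\infty$. For every $t>0$, as $\eps\to0^+$,
\begin{gather*}
\ell^\eps(t)\to\ell(t),\qquad\eps u^\eps_t(t,\cdot)\to0\ \text{ in }L^2(0,+\infty),\\
u^\eps(t,\cdot)\to w(t)\big(1-\cdot/\ell(t)\big)^+\ \text{ in }H^1(0,+\infty).
\end{gather*}
\item[(b)] Suppose that $\gamma<+\infty$ and that (KS+) holds. Then there is exactly one kinetic evolution $(\mu_t)$ from $\mu^\infty$, and it is continuous. For every $t>0$, as $\eps\to0^+$,
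\[
\ell^\eps(t)\to\ell(t)\qquad\text{and}\qquad\mu^\eps_t\to\mu_t,
\]
and the right-hand side of \eqref{variance} converges to $2K(t)$.
\item[(c)] Suppose that $\gamma<+\infty$ and that $\mu^\infty$ is not a Dirac mass. Then every limit front which is not constant on $(0,T]$ violates Griffith's criterion \eqref{qs} on $(0,T]$.
\end{itemize}
\end{thm}

\begin{proof}
Take any subsequence given by Proposition~\ref{compact}. By Propositions~\ref{stablecase} and~\ref{initial}, $\hat\ell$ is continuous on $(0,+\infty)$ and $\hat\ell(0+)=\ell^\infty$. If $\gamma<+\infty$, Theorem~\ref{kinlimit} shows that $(\hat\mu_{t+})$ is a continuous kinetic evolution from $\hat\mu_{0+}$. This state equals $\mu^\infty$: by Proposition~\ref{initial} under (H2), and by (KE) at $t=0$ when $\muin$ is admissible. Now (c) follows from Proposition~\ref{dichotomy}. Statement (b) follows from Theorem~\ref{uniq}, since the limit does not depend on the subsequence.

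In case (a), Proposition~\ref{stablecase} (if $\gamma=+\infty$) or Proposition~\ref{dichotomy} (if $\gamma<+\infty$) shows that $\hat\mu_t$ is a Dirac mass for $t>0$ and that \eqref{qs} holds. So $\hat\ell$ is given by \eqref{qsformula} on $(0,+\infty)$, and the whole family converges. The convergence of $u^\eps$ follows from \eqref{variance}.
\end{proof}

\begin{cor}\label{threshold}
Assume (KS), and let $\nu_\eps$ be as in (H1).
\begin{itemize}
\item[(i)] The limit obeys the quasistatic Griffith criterion for all data satisfying (H2) if and only if $\nu_\eps/\eps\to+\infty$.
\item[(ii)] Suppose that (H2) holds with $u_0(x)=w(0)(1-x/\ell_0)$, $\bar u_1=0$ and $\frac12w(0)^2\le\phi_\kappa(\ell_0)$. Then the dynamic evolutions converge to the Griffith evolution starting from $\ell_0$, whatever the friction, and in particular for $\nu_\eps=0$.
\end{itemize}
\end{cor}

\begin{proof}
In (ii) the state $\muin$ is an admissible Dirac mass. So (ii) and the sufficiency in (i) follow from Theorem~\ref{main}(a). If $\gamma<+\infty$, take $w(t)=t$, $u_0=0$ and $\bar u_1\equiv c(\ell_0)$. Then $\muin=\frac{\ell_0}2(\delta_{c(\ell_0)}+\delta_{-c(\ell_0)})$ is admissible. The limit front must move, because $w\le\ell\,c(\ell)$ by (S). Hence Theorem~\ref{main}(c) applies.
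\end{proof}

\begin{rmk}
For constant $\nu_\eps>0$, Theorem~\ref{main}(a) recovers the main theorem of \cite{Riv} for strongly convergent loads. That paper also allows $w^\eps$ to converge only weakly in $H^1$, which is not possible here. Indeed, for $\nu_\eps=0$ and zero initial data, the resonant load $w^\eps(t)=\eps\sin(\pi t/(\eps\ell_0))$ converges weakly to $0$. By \eqref{bc} it builds up waves of order one in times of order one.
\end{rmk}

\begin{rmk}
Assume only (KR), and let $\gamma<+\infty$ and $\muin$ be admissible. By Theorems~\ref{uniq} and~\ref{kinlimit}, the whole family still converges up to the first time at which \eqref{strict} fails. If $\muin$ is a Dirac mass, Proposition~\ref{dichotomy} shows that every limit obeys Griffith's criterion until its first jump. That jump turns the released energy \eqref{jumpenergy} into vibrations, and the kinetic law governs what follows.
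\end{rmk}

\section{A film with no quasistatic limit}\label{sec5}

Definition~\ref{kindef} restricts the measures $\theta_x$ inside a jump, but does not determine them. We show that this is unavoidable: in general the limit does not exist. The toughness takes two values, as in \cite{LBDM}.

Let $\ell_0=1$, $\nu_\eps=0$ and
\[
\kappa=\tfrac18\ \text{ on }[2,5)\cup[\tfrac{11}2,7),\qquad\kappa=\tfrac12\ \text{ elsewhere},
\]
so that $c=\frac12$ on the two weak spots and $c=1$ elsewhere. With $\sigma:=(1-\eps^2)^{-1/2}$ we take the data of steady peeling,
\[
w^\eps(t)=\sigma(1+t),\qquad u^\eps_0(x)=\sigma(1-x),\qquad u_1^\eps=\sigma .
\]
They satisfy (H2), and their limit is the equilibrium $u_0=1-x$, $\bar u_1=0$ under the load $w(t)=1+t$.

\begin{thm}\label{nolimit}
Let $t_*:=\frac32+4\log\frac32$. There is $\delta>0$ such that, for every $t\in(t_*,t_*+\delta)$, the front $\ell^\eps(t)$ has no limit as $\eps\to0^+$.
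\end{thm}

\begin{proof}
\emph{Step 1: the exact solution.} The waves are constant along their characteristics, and by \eqref{bc} each reflection at $x=0$ adds $2\eps\sigma$ to their value. At any time, list the waves in the order in which they will meet the front. Assign to each of them the value of $p$ that it will have at that moment. The list consists of finitely many blocks of constant value. We call \emph{mass} of a block half its length, so that the masses add up to $\ell^\eps$.

Suppose that a block of mass $m$ and value $\xi>0$, or a part of a block, meets the front where $c$ is constant. By \eqref{bc} and \eqref{reflection}, it goes to the end of the list according to the rule
\begin{equation}\label{rule}
(m,\xi)\mapsto\begin{cases}(m,\ \xi+2\eps\sigma)&\text{if }\xi\le c,\\[2pt] \big(m\xi^2/c^2,\ c^2/\xi+2\eps\sigma\big)&\text{if }\xi>c .\end{cases}
\end{equation}
Meanwhile the front advances by the gain in mass $\Delta\ell$, and the time elapsed is $\eps(2m+\Delta\ell)$.

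Put $\xi_\eps:=\sigma(1+\eps)$ and $\rho:=\xi_\eps^2=\frac{1+\eps}{1-\eps}$. Then $1/\xi_\eps+2\eps\sigma=\xi_\eps$. So, where $c=1$, a block of value $\xi_\eps$ keeps its value and has its mass multiplied by $\rho$. Initially all the waves have value $\xi_\eps$, and $\ell^\eps(t)=1+t$ for $t\le1$.

\emph{Step 2: the first weak spot.} Crossing $[2,5)$ takes a time $O(\eps)$ and consumes the mass $3/(4\rho-1)$. Afterwards the list consists of two blocks. The first, $A$, has value $\xi_\eps$ and mass $\alpha_\eps:=2-3/(4\rho-1)\to1$. The second, $B$, has value tending to $\frac14$ and mass $5-\alpha_\eps\to4$.

In each following round the mass of $A$ is multiplied by $\rho$ and the value of $B$ grows by $2\eps\sigma$. This continues as long as the front is below $\frac{11}2$ and the value of $B$ is at most $1$. Define the real number $n_\eps$ by $\alpha_\eps\rho^{n_\eps}=\alpha_\eps+\frac12$. Since $\log\rho\sim2\eps$, we have $2\eps n_\eps\to\log\frac32$. Therefore the front reaches $\frac{11}2$ during round $\lceil n_\eps\rceil$, at a time which converges to
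\[
1+\int_0^{\log(3/2)}(4+e^z)\d z=t_* .
\]
At that time the total mass of value $\xi_\eps$ tends to $\frac32$, and the value of $B$ tends to $\beta:=\frac14+\log\frac32\in(0.65,\frac23)$.

\emph{Step 3: the second weak spot.} The function $\eps\mapsto n_\eps$ is continuous and diverges as $\eps\to0^+$. So there is a sequence $\eps\to0^+$ along which $n_\eps\in\mathbb N$, and another along which $n_\eps\in\mathbb N+\frac12$.

Along the first sequence, the front reaches $\frac{11}2$ exactly when the last wave of $A$ has been reflected. The next block is $B$, whose value exceeds $\frac12$. The crossing of $[\frac{11}2,7)$ consumes a mass which tends to $\frac32(4\beta^2-1)^{-1}<3$, so it is completed by $B$ alone. Afterwards the total mass of value $\xi_\eps$ tends to $M=\frac32$.

Along the second sequence, the front reaches $\frac{11}2$ when the fraction $(\sqrt\rho-1)/(\rho-1)\to\frac12$ of $A$ has been reflected. The part of $A$ still at the head of the list has mass tending to $\frac34$. The crossing consumes the mass $\frac32(4\rho-1)^{-1}\to\frac12$, so it is completed by $A$ alone. Afterwards the total mass of value $\xi_\eps$ tends to $M=1$.

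\emph{Step 4: conclusion.} In both cases the crossing takes a time $O(\eps)$ and ends at $x=7$. For small $\eps$, all the blocks of value different from $\xi_\eps$ then have values in $(0,\frac23)$. During the next $z/(2\eps)$ rounds, with $z<\frac13$, only the waves of value $\xi_\eps$ move the front. By \eqref{rule}, the limit front is
\[
\ell=7+M(e^z-1)\qquad\text{at the time}\qquad t=t_*+(7-M)z+M(e^z-1),\qquad0<z<\tfrac13 .
\]
Its right derivative at $t_*$ is $M/7$. This equals $\frac3{14}$ along the first sequence and $\frac17$ along the second, so the two limits differ on a right neighbourhood of $t_*$.
\end{proof}

\section{Conclusions}

For stable toughness, the slow-loading limit of the peeling test is governed by the ratio $\gamma$ between friction and loading rate. If $\gamma$ is infinite, the limit is Griffith's quasistatic evolution. If $\gamma$ is finite, it is a kinetic evolution, which reduces to Griffith's when no vibrations are present. The failure discovered in \cite{LN} is thus caused by vibrations which come from the data or from a jump. Slow stable growth does not create them: by Proposition~\ref{dichotomy} it absorbs them.

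For unstable toughness the kinetic law still holds, and the energy released in a jump stays in the film. A later jump can then depend on the phase of the trapped waves, which the limit data do not determine. This is why the limit may fail to exist.

Some questions remain open. We have proved uniqueness of kinetic evolutions under (KS+), and we do not know whether (KS) suffices. The toughness in Theorem~\ref{nolimit} is discontinuous; we expect the same phenomenon for smooth toughness, but we have not proved it. We also do not know whether, for smooth toughness, the first jump of a film without vibrations has a unique outcome. Finally, our averaging argument uses the fact that every wave returns periodically to the front, and in higher dimension it would have to take the geometry of the rays into account.

\end{document}
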